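\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem2}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
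\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Reducibility of Borel--Weil representations]{The reducibility of Borel--Weil representations of $p$-adic loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatt and Scholze asked whether the sections of the ample line bundle on the Witt vector affine Grassmannian form a topologically irreducible representation of the $p$-adic loop group. We settle the corresponding question, negatively, for every ample line bundle on the affine flag variety of every non-maximal parahoric subgroup, for all split almost simple simply connected groups and all $p$. These representations have infinite length. In rank at least two, their lattices of closed subrepresentations contain the power set of the positive integers. The proof rests on an extension theorem for sections of adjoint line bundles over a perfect ind-projective base. Maximal parahoric subgroups, including the case originally asked about, are not covered.
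\end{abstract}
\maketitle

\section{Introduction}

Let $k=\overline{\mathbb{F}}_p$, let $K$ be a finite extension of $W(k)[1/p]$, and let $G$ be a split, almost simple, simply connected group over $K$. Each parahoric subgroup of $G(K)$ has an affine flag variety $\Fl$. By the work of Zhu \cite{Zhu17} and Bhatt--Scholze \cite{BS17}, this is an increasing union of perfections of projective varieties over $k$. If $\Ll$ is an ample line bundle on $\Fl$, then a central extension of $G(K)$ acts on $H^0(\Fl,\Ll)$. We give this space its inverse limit topology and call it a \emph{Borel--Weil representation}.

Over $\mathbb{C}((t))$, the same construction gives the duals of the irreducible integrable highest weight modules of an affine Kac--Moody algebra. In \cite[Question 10.6]{BS17}, Bhatt and Scholze ask whether the Borel--Weil representations on the affine Grassmannian of $\SL_n$ over $K$ are topologically irreducible. The line bundles on all of the affine flag varieties have since been classified by Ansch\"utz, Gleason, Louren\c{c}o and Richarz \cite{AGLR}. They, and the associated central extension, have been studied further by Cass and Louren\c{c}o \cite{CL}. There is therefore a Borel--Weil representation for every non-zero dominant affine weight with coefficients in $\Z[1/p]$, and the question arises for each of them. We know of no earlier answer in the literature.

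We answer it for all weights except the multiples of a single fundamental weight.

\begin{theorem2}[Reducibility of Borel--Weil representations]
Let $\Fl$ be the affine flag variety of a non-maximal parahoric subgroup of $G(K)$, let $\Ll$ be any ample line bundle on $\Fl$, and put $V=H^0(\Fl,\Ll)$.
\begin{enumerate}[(i)]
\item There is a strictly increasing sequence of closed subrepresentations of $V$ whose union is dense. In particular, $V$ is topologically reducible, and has infinite length.
\item If $G$ has rank at least two, then the partially ordered set of all subsets of $\Z_{>0}$ embeds in the partially ordered set of closed subrepresentations of $V$.
\end{enumerate}
\end{theorem2}

The affine Grassmannian belongs to a maximal parahoric subgroup, so the theorem does not decide the question in the case in which Bhatt and Scholze posed it.

Let us describe the difficulty. For the perfection of an affine flag variety over $k((t))$, reducibility is immediate: the sections which exist before perfection form a proper subrepresentation. The construction over $K$ supplies no such structure of finite type, and \cite{BS17} already points to a link between such structures and subrepresentations. However, the reductive quotient of a parahoric subgroup is an ordinary algebraic group. This gives a structure of finite type \emph{along the fibres} of the projection from $\Fl$ to the flag variety $X$ of a larger parahoric subgroup. The sections which respect it form a proper closed subrepresentation. The problem is to show that this subrepresentation is not zero.

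It is the space of sections of a vector bundle on the infinite-dimensional space $X$. Serre's theorem gives sections on each Schubert variety, but only after a twist which depends on that variety. On a perfect scheme this dependence disappears for line bundles, since Frobenius raises them to their $p$th powers. That argument is not available in higher rank. Our main technical result takes its place.

\begin{theorem2}
Let $X$ be an increasing union of perfections of projective $k$-schemes, and let $Z\to X$ be a smooth projective morphism with relative canonical bundle $\omega$. Let $\Aa$ be an ample line bundle on $Z$, and let $Y$ be a fibre over a $k$-point. If $Y$ is Frobenius split, then every section of $\omega\otimes\Aa$ on $Y$ extends to the whole of $Z$.
\end{theorem2}

We do not show that the obstruction groups vanish. Instead, we work with the sections which lie in the image of every power of the Cartier operator, and show that such a section always has an extension of the same kind. These sections were introduced by Schwede \cite{Sch14} and studied in families by Patakfalvi, Schwede and Zhang \cite{PSZ18}. The use of the Cartier operator to generate adjoint bundles and their direct images, on schemes of finite type, appears in the work of Keeler \cite{Kee08} and Patakfalvi \cite{Pat14}. We combine these ideas with a regularity argument of Arapura \cite{Ara04} in order to pass to an infinite union.

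The extension theorem also has a consequence on the affine Grassmannian of $\SL_n$ itself. The tautological bundle $M/pM$, twisted by any power greater than $n+1$ of the determinant bundle, is generated by sections defined on the entire Grassmannian (Corollary \ref{tautological}).

\section{Notation}

All schemes are over $k$. We write $F$ for the absolute Frobenius and $T^\perf$ for the perfection of a scheme $T$. If $T$ is reduced, we regard $\Oo_T$ as a subsheaf of $\Oo_{T^\perf}$ on their common underlying space.

We use the following standard facts, for which see \cite[Section 3]{BS17}. Let $T$ be quasi-compact and quasi-separated, and let $\Mm$ be a line bundle on $T$ with pull-back $\Ll$ to $T^\perf$. Then
\[
\Pic(T^\perf)=\Pic(T)[1/p],\qquad H^0(T^\perf,\Ll)=\varinjlim_d H^0(T,\Mm^{p^d}),
\]
where the transition maps are $p$th powers. Moreover, $\Mm$ is ample if and only if $\Ll$ is. On a perfect scheme, $\Ll^a$ is defined for every $a\in\Z[1/p]$, and a section $s$ of $\Ll$ has a power $s^a$ for every such $a\geq0$.

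A scheme is \emph{perfectly projective} if it is the perfection of a projective $k$-scheme, which we call a \emph{model}. Our ind-schemes are unions $T=\bigcup_\nu T_\nu$ along sequences of closed immersions. Bundles and morphisms over $T$ are compatible systems of such objects over the $T_\nu$, and properties such as ampleness, smoothness and projectivity are required over each $T_\nu$. We give
\[
H^0(T,\Ll)=\varprojlim_\nu H^0(T_\nu,\Ll)
\]
the inverse limit of the discrete topologies.

The fractional part of a real number $x$ is denoted by $\{x\}$.

\section{Some geometry of affine flag varieties}

\subsection{Flag varieties and line bundles}

Let $I$ be the set of nodes of the affine Dynkin diagram of $G$. The diagram is connected and has $\operatorname{rank}G+1$ nodes. For a non-empty subset $\Sigma\subset I$, let $\Pp_\Sigma$ be the standard parahoric group scheme whose Weyl group is generated by the simple reflections \emph{outside} $\Sigma$. It is maximal precisely when $\#\Sigma=1$. Put $\Fl_\Sigma=LG/L^+\Pp_\Sigma$, where $L$ and $L^+$ are the Witt vector loop and positive loop functors on perfect $k$-algebras.

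\begin{theorem}[{\cite{Zhu17}, \cite[Section 9]{BS17}}]\label{representable}
The functor $\Fl_\Sigma$ is an increasing union of Schubert varieties, which are irreducible and perfectly projective. The torsor $LG\to\Fl_\Sigma$ is trivial locally in the \'etale topology.
\end{theorem}

The one-dimensional Schubert varieties $C_i\subset\Fl_\Sigma$ are indexed by $i\in\Sigma$. Each is the perfection of a projective line, so that $\Pic(C_i)\simeq\Z[1/p]$.

\begin{theorem}[{\cite[Section 3]{AGLR}; see also \cite{CL}}]\label{picard}
Restriction gives an isomorphism $\Pic(\Fl_\Sigma)\to\prod_{i\in\Sigma}\Pic(C_i)$. A line bundle on $\Fl_\Sigma$ is ample if and only if it has positive degree on every $C_i$.
\end{theorem}

In particular, if $\Ll$ is ample and $\Nn$ is any line bundle, then $\Ll^m\otimes\Nn$ is ample on all of $\Fl_\Sigma$ for large $m$.

\subsection{Borel--Weil representations}\label{BW}

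The group $G(K)$ is generated by its standard parahoric subgroups. These are connected, so they do not change the degree of a line bundle on $C_i$. By Theorem \ref{picard}, we have $g^*\Ll\simeq\Ll$ for all $g\in G(K)$ and all $\Ll$. Such an isomorphism is unique up to $k^\times$, because the global functions on $\Fl_\Sigma$ are constant.

The pairs consisting of an element $g$ and an isomorphism $g^*\Ll\simeq\Ll$ thus form a central extension of $G(K)$ by $k^\times$. It acts by continuous operators on
\[
V(\Ll)=H^0(\Fl_\Sigma,\Ll).
\]
For $g\in G(K)$, we write $gs$ for the translate of a section $s$. It is defined up to a non-zero scalar, and up to such scalars translation commutes with products and powers of sections.

The map $s\mapsto s^p$ is a semilinear homeomorphism $V(\Ll)\to V(\Ll^p)$. It identifies the closed subrepresentations of these two spaces, so we are free to replace $\Ll$ by $\Ll^{p^d}$.

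\subsection{Finite type along the fibres}\label{fibres}

Suppose that $\#\Sigma\geq2$, and choose $o\in\Sigma$. Put $X=\Fl_{\{o\}}$, and write $X=\bigcup_\nu X_\nu$ as a union of Schubert varieties. Let $H$ be the maximal reductive quotient of the special fibre of $\Pp_{\{o\}}$. Its Dynkin diagram is $I\setminus\{o\}$. The subgroup $L^+\Pp_\Sigma$ is the inverse image, under $L^+\Pp_{\{o\}}\to H^\perf$, of the perfection of a proper standard parabolic subgroup $H_\Sigma$. Put $Y=H/H_\Sigma$. This is a flag variety of positive dimension.

Pushing out the torsor $LG\to X$ along $L^+\Pp_{\{o\}}\to H^\perf\to H$ gives a $G(K)$-equivariant $H$-torsor $\Tt$ over $X$. Define
\[
Z=\Tt\times^H Y\longrightarrow X.
\]
This morphism is \'etale locally a product with $Y$. It is smooth and projective, the inverse of its relative canonical bundle $\omega$ being relatively ample. The schemes $Z_\nu=Z\times_XX_\nu$ are reduced, and
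\[
Z^\perf=\Fl_\Sigma.
\]
We identify $Y$ with the fibre of $Z$ over the base point. We also write $\omega$ for the pull-back of $\omega$ to $\Fl_\Sigma$.

\begin{definition}
A \emph{form} of a line bundle $\Ll$ on $\Fl_\Sigma$ is an invertible $\Oo_Z$-submodule $\Mm\subset\Ll$ such that $\Mm\otimes_{\Oo_Z}\Oo_{Z^\perf}\to\Ll$ is an isomorphism.
\end{definition}

\begin{lemma}\label{forms}
Suppose that the restriction of $\Ll$ to $Y^\perf$ is the pull-back of a line bundle $\Mm_Y$ on $Y$. Then $\Ll$ has a unique form $\Mm$, and $H^0(Z,\Mm)$ is a closed subrepresentation of $V(\Ll)$.
\end{lemma}

\begin{proof}
Let $U\to X_\nu$ be \'etale, with $U$ affine and $\Tt$ trivial over $U$. A line bundle on $U\times Y$ which is trivial on all closed fibres is pulled back from $U$. Indeed, it descends to $U_0\times Y$ for some reduced $U_0$ of finite type with perfection $U$, and the seesaw theorem applies there. The same assertion holds on $U\times Y^\perf$: apply it to a $p$-power of the bundle, and use the unique $p$-divisibility of the Picard groups of perfect schemes.

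We claim that there is at most one form over $U$. If $\Mm$ and $\Mm'$ are two forms, then $\Dd=\Mm'\otimes\Mm^{-1}$ is a form of the trivial bundle. Since $\Pic(Y)$ is torsion-free, $\Dd$ is trivial on the closed fibres, and so comes from $U$. After shrinking $U$, it is generated by one section. This section is a unit on $U\times Y^\perf$, hence a unit on $U$. Thus $\Dd=\Oo_{U\times Y}$ as a subsheaf, and $\Mm=\Mm'$.

For existence, recall that $G(K)$ permutes the closed fibres transitively and preserves the class of $\Ll$, and that $H$ acts trivially on $\Pic(Y)$. Therefore $\Ll\otimes\Mm_Y^{-1}$ is trivial on every closed fibre of $U\times Y^\perf$. It is then the pull-back of a line bundle $\Nn_U$ on $U$, and $\Nn_U\boxtimes\Mm_Y$ is a form over $U$.

By uniqueness, these local forms glue, are compatible as $\nu$ varies, and are preserved by every isomorphism $g^*\Ll\simeq\Ll$. Finally, $H^0(Z,\Mm)$ is closed because it is defined by a condition on the restriction to each $Z_\nu^\perf$.
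\end{proof}

Since $\Pic(Y^\perf)=\Pic(Y)[1/p]$, every line bundle has a $p$-power to which the lemma applies. So far, nothing prevents the resulting subrepresentations from being zero.

\section{Extension of sections over a perfect base}\label{section:extension}

In this section, $X=\bigcup_\nu X_\nu$ is any increasing union of perfectly projective schemes. We let $f:Z\to X$ be smooth and projective of constant relative dimension, with relative canonical bundle $\omega$, and we let $\Aa$ be an ample line bundle on $Z$. For a closed perfect subscheme $T$ of some $X_\nu$, write $Z_T=Z\times_XT$.

\begin{theorem}\label{extension}
Let $x\in X(k)$, and suppose that the fibre $Z_x$ is Frobenius split. Then the restriction map
\[
H^0(Z,\omega\otimes\Aa)\longrightarrow H^0(Z_x,\omega\otimes\Aa)
\]
is surjective.
\end{theorem}

The proof occupies the rest of the section.

\subsection{Serre vanishing}

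The schemes $Z_T$ are in general neither noetherian nor perfect, so we first need a version of Serre's vanishing theorem for them. The argument follows \cite{Ara04}.

\begin{lemma}\label{serre}
Let $T$ be perfectly projective, let $h:E\to T$ be smooth and projective, and let $\Gg$ be a vector bundle on $E$.
\begin{enumerate}[(i)]
\item Let $\Hh$ be ample on $E$, and let $\Ii\subset\Oo_T$ be the ideal of a closed perfect subscheme, possibly empty. Then, for all large $m$,
\[
H^j(E,h^*\Ii\otimes\Gg\otimes\Hh^m)=0\qquad(j>0).
\]
\item Let $\Hh_1,\Hh_2$ be ample on $E$. Then $H^j(E,\Gg\otimes\Hh_1^a\otimes\Hh_2^b)=0$ for $j>0$ and all integers $a,b\geq0$ with $a+b$ sufficiently large.
\end{enumerate}
\end{lemma}

\begin{proof}
Descend $h$, $\Gg$ and $\Hh$ to a smooth projective morphism $h_0:E_0\to T_0$ and bundles $\Gg_0,\Hh_0$, where $T_0$ is a reduced model of $T$. The bundle $\Hh_0$ is ample. Fix a very ample bundle $\Oo(1)$ on $T_0$, and put $\delta=\dim T_0$. Let $\Ii_0$ be the radical ideal on $T_0$ with the same zero set as $\Ii$. For $a\geq1$ and $j>0$, Serre's theorem on $T_0$ gives
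\begin{equation}\label{linebundles}
H^j(T,\Ii(a))=\varinjlim_e H^j(T_0,\Ii_0(ap^e))=0.
\end{equation}

For large $m$, the higher direct images of $\Gg_0\otimes\Hh_0^m$ vanish. Then $\Ww_0=h_{0*}(\Gg_0\otimes\Hh_0^m)$ is a vector bundle, and its formation commutes with arbitrary base change. Let $\Ww$ be its pull-back to $T$. By flatness and the projection formula, the group in (i) is $H^j(T,\Ii\otimes\Ww)$.

Recall that a coherent sheaf $\Ff$ on $T_0$ is \emph{$t$-regular} if $H^j(\Ff(t-j))=0$ for all $j>0$. By \cite[Lecture 14]{Mum66}, such a sheaf is also $(t+1)$-regular, $\Ff(t)$ is globally generated, and
\[
H^0(\Ff(t))\otimes H^0(\Oo(l))\longrightarrow H^0(\Ff(t+l))
\]
is surjective for $l\geq0$. Choose $R\geq1$ such that $\Oo_{T_0}$ is $R$-regular. If $\Ff$ is $t$-regular, then the kernel $\Ff'$ of $H^0(\Ff(t))\otimes\Oo(-t)\to\Ff$ is $(t+R)$-regular. Indeed, in the long exact sequence, $H^j(\Oo(R-j))=0$ for all $j>0$. The group $H^1(\Ff'(t+R-1))$ then vanishes by the displayed surjectivity. For $j\geq2$, the group $H^j(\Ff'(t+R-j))$ vanishes because $H^{j-1}(\Ff(t+R-j))=0$.

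Take $t=-1-\delta R$. By Serre's theorem on $E_0$, applied to the finitely many bundles $\Gg_0\otimes h_0^*\Oo(t-j)$ with $1\leq j\leq\delta$, the bundle $\Ww_0$ is $t$-regular for all large $m$. Taking kernels $\delta$ times gives an exact sequence of vector bundles
\[
0\to\Kk\to\Ff_{\delta-1}\to\dots\to\Ff_0\to\Ww_0\to0,
\]
in which $\Ff_l$ is a sum of copies of $\Oo(-t-lR)$, and $-t-lR\geq1$. This sequence is locally split. It therefore stays exact when pulled back to $T$ and tensored with $\Ii$. By \eqref{linebundles}, for $j>0$ we obtain
\[
H^j(T,\Ii\otimes\Ww)\simeq H^{j+\delta}(T,\Ii\otimes\Kk)=0,
\]
since the space underlying $T$ is noetherian of dimension $\delta$. This proves (i).

A direct sum of ample line bundles is ample \cite{Har66}, so the tautological bundle on $\PP(\Hh_1\oplus\Hh_2)$ is ample. Its $m$th power has direct image $\bigoplus_{a+b=m}\Hh_1^a\otimes\Hh_2^b$ on $E$, and no higher direct images. Hence (ii) follows by applying (i) to $\PP(\Hh_1\oplus\Hh_2)\to T$.
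\end{proof}

\subsection{Stable sections}

Let $T$ be a closed perfect subscheme of some $X_\nu$. As $T$ is perfect, the absolute Frobenius of $Z_T$ is its relative Frobenius over $T$ followed by an isomorphism. It is therefore finite and locally free. The relative Cartier operator in top degree \cite[Theorem 7.2]{Kat70} gives an exact sequence of vector bundles on $Z_T$,
\begin{equation}\label{cartier}
0\longrightarrow\Bb_T\longrightarrow F_*\omega\xrightarrow{\ C\ }\omega\longrightarrow0.
\end{equation}
Explicitly, let $z_1,\dots,z_r$ be relative \'etale coordinates, let $\phi$ be a local function on $T$, and let $a_1,\dots,a_r$ be positive integers. Then
\[
C\Big(\phi\prod_l z_l^{a_l-1}\,dz_1\wedge\dots\wedge dz_r\Big)=\phi^{1/p}\prod_l z_l^{a_l/p-1}\,dz_1\wedge\dots\wedge dz_r
\]
if $p$ divides every $a_l$, and the left side is zero otherwise. In particular, $C$ commutes with restriction to a closed perfect subscheme of $T$.

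For $e\geq0$, put
\[
\Gamma_e(T)=H^0(Z_T,\omega\otimes\Aa^{p^e}).
\]
Tensor \eqref{cartier} with $\Aa^{p^e}$ and use the projection formula. This gives an exact sequence
\begin{equation}\label{cartiersections}
\Gamma_{e+1}(T)\xrightarrow{\ C\ }\Gamma_e(T)\longrightarrow H^1(Z_T,\Bb_T\otimes\Aa^{p^e}),
\end{equation}
whose first map is compatible with restriction in $T$. Following \cite{Sch14}, we make a definition.

\begin{definition}
The space of \emph{stable sections} over $T$ is
\[
S(T)=\bigcap_{e\geq0}C^e\big(\Gamma_e(T)\big)\subset H^0(Z_T,\omega\otimes\Aa).
\]
\end{definition}

\begin{lemma}\label{stable}
If $T\subset T'$ are closed perfect subschemes of some $X_\nu$, then restriction maps $S(T')$ onto $S(T)$. Consequently, every element of $S(T)$ extends to a section of $\omega\otimes\Aa$ on $Z$.
\end{lemma}

\begin{proof}
Restriction commutes with $C$, so it maps $S(T')$ into $S(T)$. Let $\Ii$ be the ideal of $T$ in $T'$. As $f$ is flat, $f^*\Ii$ is the ideal of $Z_T$ in $Z_{T'}$. By Lemma \ref{serre}(i), there is an $e_0$ such that, for all $e\geq e_0$,
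\[
H^1(Z_{T'},\Bb_{T'}\otimes\Aa^{p^e})=0
\quad\text{and}\quad
H^1(Z_{T'},f^*\Ii\otimes\omega\otimes\Aa^{p^e})=0.
\]
By \eqref{cartiersections}, the first vanishing makes $C:\Gamma_{e+1}(T')\to\Gamma_e(T')$ surjective for every $e\geq e_0$. Hence
\[
S(T')=C^{e_0}\big(\Gamma_{e_0}(T')\big).
\]
The second vanishing makes the restriction $\Gamma_{e_0}(T')\to\Gamma_{e_0}(T)$ surjective.

Now let $s\in S(T)$. Write $s=C^{e_0}(t)$ with $t\in\Gamma_{e_0}(T)$, and extend $t$ to $t'\in\Gamma_{e_0}(T')$. Then $C^{e_0}(t')$ lies in $S(T')$ and restricts to $s$.

For the last assertion, apply this successively along $T\subset X_\nu\subset X_{\nu+1}\subset\cdots$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
On the smooth projective variety $Z_x$, the map $C:F_*\omega\to\omega$ is the Grothendieck dual of $\Oo\to F_*\Oo$; see \cite[Section 1.3]{BK05}. The latter map is split by hypothesis, so $C$ has a section as a map of coherent sheaves. It follows that every map $C:\Gamma_{e+1}(x)\to\Gamma_e(x)$ is surjective. Thus $S(x)=H^0(Z_x,\omega\otimes\Aa)$, and Lemma \ref{stable} completes the proof.
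\end{proof}

\section{Reducibility}

We return to the notation of Section \ref{fibres}. The flag variety $Y$ is Frobenius split, by \cite{MR85}; see also \cite[Section 2.2]{BK05}. Theorem \ref{extension}, applied with $\Aa=\Mm\otimes\omega^{-1}$, therefore gives the following.

\begin{theorem}\label{fibre}
Let $\Ll$ be a line bundle on $\Fl_\Sigma$ with a form $\Mm$, and suppose that $\Ll\otimes\omega^{-1}$ is ample. Then restriction to $Y^\perf$ maps the closed subrepresentation $H^0(Z,\Mm)$ of $V(\Ll)$ onto the finite-dimensional space $H^0(Y,\Mm)$.
\end{theorem}

We can now prove the first part of our main result.

\begin{theorem}[Reducibility of Borel--Weil representations]\label{chain}
Suppose that $\#\Sigma\geq2$, and let $\Ll$ be ample on $\Fl_\Sigma$. Then $V(\Ll)$ contains a strictly increasing sequence of closed subrepresentations whose union is dense.
\end{theorem}

\begin{proof}
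Replacing $\Ll$ by a $p$-power, we may assume that it has a form $\Mm$ and that $\Ll\otimes\omega^{-1}$ is ample. For $d\geq0$, the bundle $\Mm^{p^d}$ is the form of $\Ll^{p^d}$, and
\[
\Aa_d=\Mm^{p^d}\otimes\omega^{-1}=\Mm^{p^d-1}\otimes\Aa_0
\]
is ample. Put
\[
V_d=\{s\in V(\Ll)\ |\ s^{p^d}\in H^0(Z,\Mm^{p^d})\}.
\]
By Lemma \ref{forms} and Section \ref{BW}, these are closed subrepresentations, and $V_d\subset V_{d+1}$. By Theorem \ref{fibre}, the image of $V_d$ in $H^0(Y^\perf,\Ll)$ has dimension $\dim H^0(Y,\Mm^{p^d})$. Since $\Mm$ is ample and $\dim Y>0$, Weyl's dimension formula shows that these dimensions are positive and strictly increasing. Hence $0\neq V_0\subsetneq V_1\subsetneq\cdots$.

For density, let $s\in V(\Ll)$ and put $T=X_\nu$. We must find an element of some $V_d$ which agrees with $s$ on $Z_T^\perf$. For large $d$, the restriction of $s^{p^d}$ lies in
\[
H^0(Z_T,\Mm^{p^d})=H^0(Z_T,\omega\otimes\Aa_d).
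\]
Apply Lemma \ref{serre}(ii) to the ample bundles $\Mm$ and $\Aa_0$. For large $d$, it gives
\[
H^1(Z_T,\Bb_T\otimes\Aa_d^{p^e})=0\qquad\text{for all }e\geq0.
\]
By \eqref{cartiersections}, every section of $\omega\otimes\Aa_d$ on $Z_T$ is then stable. Lemma \ref{stable} extends the restriction of $s^{p^d}$ to an element of $H^0(Z,\Mm^{p^d})$. Its $p^d$th root is the required element of $V_d$.
\end{proof}

For $\SL_n$, the positivity condition can be made explicit using only \cite{BS17}. Let $K=W(k)[1/p]$, and let $\Gr$ be the affine Grassmannian of $\SL_n$, parametrizing lattices $M\subset K^n$ with $\bigwedge^nM=W(k)$. Let $\Ee$ be the vector bundle with fibres $M/pM$, and let $\Ll_{\det}$ be the ample determinant bundle of \cite{BS17}.

\begin{corollary}\label{tautological}
If $m\in\Z[1/p]$ and $m>n+1$, then $\Ee\otimes\Ll_{\det}^m$ is generated by its sections on $\Gr$.
\end{corollary}

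\begin{proof}
Let $Z=\PP(\Ee)$ be the bundle of rank one quotients. Its perfection parametrizes inclusions $M'\subset M$ of colength one, and $\Oo(1)$ has fibres $M/M'$. As $\det\Ee$ is trivial, we have $\omega=\Oo(-n)$.

Determinants are multiplicative, so $\Ll'_{\det}=\Ll_{\det}\otimes\Oo(1)$ is the determinant bundle attached to $M'$. It is pulled back from an ample bundle on the Grassmannian in which $M'$ varies. Since $Z^\perf$ is closed in the product of the two Grassmannians, the bundle
\[
\Oo(1)\otimes\Ll_{\det}^m\otimes\omega^{-1}=(\Ll'_{\det})^{n+1}\otimes\Ll_{\det}^{m-n-1}
\]
is ample. Apply Theorem \ref{extension} at each $k$-point of $\Gr$.
\end{proof}

\section{The lattice of subrepresentations}

The subrepresentations $V_d$ bound the denominators of the exponents which occur along a fibre. When the fibre has dimension at least two, we can instead impose independent conditions at different $p$-adic digits of these exponents. The conditions we use are modelled on the carry patterns by which Doty describes the submodules of symmetric powers \cite{Dot85}. We construct sections satisfying them as products of roots of the sections given by Theorem \ref{fibre}.

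\begin{theorem}\label{lattice}
Suppose that $G$ has rank at least two and that $\#\Sigma\geq2$. Let $\Ll$ be ample on $\Fl_\Sigma$. Then there are closed subrepresentations $V_J\subset V(\Ll)$, indexed by the subsets $J\subset\Z_{>0}$, such that $V_J\subset V_{J'}$ if and only if $J\subset J'$.
\end{theorem}

We begin by choosing the fibration. Take two nodes in $\Sigma$. The affine diagram is connected and has at least three nodes, so one of the two has a neighbour outside the pair. Call this node $i$, its neighbour $j$, and the other node of the pair $o$. We use Section \ref{fibres} with this choice of $o$. Thus $i$ and $j$ are adjacent nodes in the Dynkin diagram of $H$.

Let $\alpha_i,\alpha_j$ be the corresponding simple roots, and put
\[
r=-\langle\alpha_i,\alpha_j^\vee\rangle\in\{1,2,3\}.
\]
In the simply connected cover of $H$, let $x_i,x_j$ be the root homomorphisms, and let $n_i,n_j$ be the usual representatives of the simple reflections. Define
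\[
\sigma:\mathbb{A}^2\longrightarrow Y,\qquad (y,z)\longmapsto x_j(y)\,n_j\,x_i(z)\,n_i\cdot H_\Sigma.
\]
A line bundle on $\mathbb{A}^2$ has a trivialization which is unique up to a scalar. We may therefore regard pull-backs of sections along $\sigma$ as polynomials in $y,z$. Similarly, a section $s$ on $\Fl_\Sigma$ gives an element
\[
\sigma^*s\in A=k[y^{1/p^\infty},z^{1/p^\infty}].
\]
We assign to $y$ the degree $1/r$ and to $z$ the degree $1$.

Let $Y'=H/H_{\{o,i\}}$, and let $\Oo_{Y'}(1)$ be the ample generator of its Picard group. We pull back its sections through the projection $Y\to Y'$.

\begin{lemma}\label{surface}
The space $\sigma^*H^0(Y',\Oo_{Y'}(1))$ consists of polynomials of degree at most $1$, and contains $1$, $z$ and $y^r$.
\end{lemma}

\begin{proof}
Let $v$ be a highest weight vector in the Weyl module whose highest weight is the fundamental weight $\varpi_i$. The sections of $\Oo_{Y'}(1)$ are the functions $h\mapsto\xi(hv)$, where $\xi$ runs over the linear forms on this module \cite[II.2]{Jan03}.

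Put $v'=n_iv$. Since $\langle\varpi_i,\alpha_i^\vee\rangle=1$, we have $x_i(z)n_iv=v'\pm zv$. The group $\SL_2$ attached to $j$ fixes $v$. For this group, $v'$ is a highest weight vector of weight $r$, since no $\varpi_i-\alpha_i+l\alpha_j$ with $l>0$ is a weight of the module. Therefore
\[
x_j(y)\,n_j\,x_i(z)\,n_i\,v=\pm zv+\sum_{l=0}^ry^lv_l,
\]
where $v_l$ has weight $\varpi_i-\alpha_i-(r-l)\alpha_j$. The vectors $v_0=n_jv'$ and $v_r=\pm v'$ are non-zero. The displayed formula gives the bound on the degree. As the vectors in it have distinct weights, suitable choices of $\xi$ give $1$, $z$ and $y^r$.
\end{proof}

For $l\geq1$, put $q_l=p^{3l}$ and $A_l=k[y^{1/q_l},z^{1/q_l}]$. Let $B_l\subset A$ be the span of the monomials $y^bz^c$ for which
\begin{equation}\label{carry}
\tfrac1r\{q_lb\}+\{q_lc\}\leq1.
\end{equation}
Multiplication by a monomial of $A_l$ does not change these fractional parts, so $B_l$ is an $A_l$-module. Since $\{x\}\leq x$ for $x\geq0$, it contains every element of $A$ of degree at most $1/q_l$.

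\begin{proof}[Proof of Theorem \ref{lattice}]
By Theorem \ref{picard}, there is a line bundle $\Nn$ on $\Fl_{\{o,i\}}$ whose restriction to $(Y')^\perf$ comes from $\Oo_{Y'}(1)$, and whose degree on $C_o$ is as large as we please. The anticanonical bundle of $Y'$ is ample. So, if the degree on $C_o$ is large enough, then $\Nn$ satisfies the hypotheses of Theorem \ref{fibre} for the fibration $\Fl_{\{o,i\}}\to X$.

Use that theorem and Lemma \ref{surface}, and pull back to $\Fl_\Sigma$. We obtain sections $u_1,u_2,u_3$ of $\Nn$ such that
\[
\sigma^*u_1=1,\qquad\sigma^*u_2=z,\qquad\sigma^*u_3=y^r.
\]
They lie in a subrepresentation whose restriction to the fibre is $H^0(Y',\Oo_{Y'}(1))$. Hence, for every $g\in G(K)$, the elements $\sigma^*(gu_1)$, $\sigma^*(gu_2)$ and $\sigma^*(gu_3)$ lie in $k[y,z]$ and have degree at most $1$.

Replace $\Ll$ by a large $p$-power. We may then assume that $\Ll'=\Ll\otimes\Nn^{-1}$ has a form $\Mm'$, and that both $\Ll'$ and $\Ll'\otimes\omega^{-1}$ are ample. Ample line bundles on $Y$ are globally generated. Theorem \ref{fibre} therefore gives a section $u_0\in H^0(Z,\Mm')$ with $\sigma^*u_0\neq0$. We have $\sigma^*(gu_0)\in k[y,z]$ for all $g\in G(K)$.

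For $l\geq1$, define
\[
U_l=\{s\in V(\Ll)\ |\ \sigma^*(gs)\in B_l\text{ for all }g\in G(K)\}.
\]
This is a subrepresentation. It is closed, because each map $s\mapsto\sigma^*(gs)$ is continuous when $A$ is discrete. For $m\geq1$, put
\[
a_2=\frac1{q_m}-\frac1{q_{m+1}},\qquad a_3=\frac2{q_{m+1}},\qquad a_1=1-a_2-a_3,
\]
and let
\[
t_m=u_0\,u_1^{a_1}u_2^{a_2}u_3^{a_3}\in V(\Ll).
\]
We claim that $t_m\in U_l$ if and only if $l\neq m$.

For any $g\in G(K)$, we can write
\[
\sigma^*(gt_m)=\phi_0\,\phi_1^{a_1}\phi_2^{a_2}\phi_3^{a_3},
\]
where $\phi_0,\dots,\phi_3\in k[y,z]$, and $\phi_1,\phi_2,\phi_3$ have degree at most $1$. If $l>m$, then $q_la_1$, $q_la_2$ and $q_la_3$ are integers. The product then lies in $A_l\subset B_l$.

If $l<m$, then $a_2+a_3=1/q_m+1/q_{m+1}<1/q_l$. We may write the product as
\[
\Big(\phi_0\,\phi_1^{1-1/q_l}\Big)\cdot\Big(\phi_1^{1/q_l-a_2-a_3}\phi_2^{a_2}\phi_3^{a_3}\Big).
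\]
The first factor lies in $A_l$, and the second has degree at most $1/q_l$. So the product again lies in $B_l$.

Finally, take $l=m$ and $g=1$. Then
\[
\sigma^*t_m=(\sigma^*u_0)\,y^{ra_3}z^{a_2}\neq0.
\]
Since $\sigma^*u_0$ is an ordinary polynomial and $2r\leq6<p^3$, each monomial $y^bz^c$ in this expression satisfies
\[
\{q_mb\}=2rp^{-3},\qquad\{q_mc\}=1-p^{-3}.
\]
The left side of \eqref{carry} is then $1+p^{-3}$. Thus $t_m\notin U_m$, which proves the claim.

For $J\subset\Z_{>0}$, put $V_J=\bigcap_{l\notin J}U_l$, the empty intersection being $V(\Ll)$. Clearly $J\subset J'$ implies $V_J\subset V_{J'}$. By the claim, $t_m\in V_J$ if and only if $m\in J$, and this gives the converse.
\end{proof}

\begin{remarks}
\begin{enumerate}[(i)]
\item Theorem \ref{lattice} gives infinite descending chains of closed subrepresentations, as well as chains and antichains with the cardinality of the continuum.
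\item A line bundle on the full flag variety $\Fl_I$ with non-negative degrees, not all zero, is the pull-back of an ample bundle on $\Fl_\Sigma$, where $\Sigma$ is the set of nodes of positive degree. The two bundles have the same sections. So a Borel--Weil representation of non-zero dominant weight can be topologically irreducible only if that weight is a multiple of a fundamental weight.
\item Our method needs a larger parahoric subgroup, in order to have a fibration along which a structure of finite type exists. It does not decide whether $V(\Ll)$ is irreducible when $\#\Sigma=1$.
\end{enumerate}
\end{remarks}

\end{document}
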